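\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\tRe}{\operatorname{Re}}
\newcommand{\tIm}{\operatorname{Im}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fc}{\mathfrak c}
\newcommand{\Cusp}{\operatorname{Cusp}}
\newcommand{\Ctn}{\operatorname{Ctn}}
\newcommand{\bfrac}[2]{\left(\frac{#1}{#2}\right)}
\def\sumb{\operatornamewithlimits{\sum\nolimits^\flat}}

\begin{document}
\title[One-level densities of even and odd families]{A short proof of the one-level density theorem for large even and odd orthogonal families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under the Generalized Riemann Hypothesis (GRH), Chandee, Li and Milinovich determined the one-level densities of even and of odd newforms, averaged over square-free level, for test functions with Fourier transform supported in $(-3,3)$. We give a short proof of their theorem from classical results. The prime sums with and without the root number are read off from the expansions of a single cusp form at $0$ and at $\infty$. The spectral estimates that the original proof imports from work of Baluyot, Chandee and Li are replaced by a direct argument.
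\end{abstract}

\maketitle

\section{Introduction}

Katz and Sarnak \cite{KaSa} model the low-lying zeros in a family of $L$-functions by the eigenvalues near $1$ of a random matrix from a classical compact group. For families over $\mathbb Q$, the model has been confirmed only against test functions whose Fourier transforms have limited support. This paper gives a short proof of a recent result of this kind, due to Chandee, Li and Milinovich \cite{CLM}.

Fix an even weight $k\ge4$, and write the Fourier expansion of a cusp form $g\in S_k(q)=S_k(\Gamma_0(q))$ as
\[
g(z)=\sum_{n\ge1}\lambda_g(n)n^{(k-1)/2}e(nz),\qquad e(z)=e^{2\pi iz}.
\]
Let $\cH_k(q)$ be the set of newforms $f$ of level $q$ with $\lambda_f(1)=1$. The functional equation of $L(s,f)=\sum\lambda_f(n)n^{-s}$ has a sign $\varepsilon_f=\pm1$, which divides $\cH_k(q)$ into the even forms $\cH_k^+(q)$ and the odd forms $\cH_k^-(q)$. We list the nontrivial zeros of $L(s,f)$, with multiplicity, as $\frac12+i\gamma_f$.

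For an even Schwartz function $\Phi$, put $\widehat\Phi(t)=\int\Phi(x)e(-xt)\,dx$. The Density Conjecture asserts that the mean of $\sum_{\gamma_f}\Phi(\frac{\gamma_f}{2\pi}\log q)$ over $\cH_k^\pm(q)$ tends to
\[
D^\pm(\Phi)=\int_{-\infty}^\infty\Phi(x)\,dx+\frac12\int_{-\infty}^\infty\widehat\Phi(x)\,dx\mp\frac12\int_{|x|>1}\widehat\Phi(x)\,dx .
\]
Under GRH, Iwaniec, Luo and Sarnak \cite{ILS} proved this for square-free $q$ and support $(-2,2)$. By averaging over $q$, Baluyot, Chandee and Li \cite{BCL} reached the support $(-4,4)$ for the harmonically weighted family containing both signs. The theorem of \cite{CLM} separates the signs and has no harmonic weights. To state it, take $\Psi\in C_c^\infty(0,\infty)$ with $\int_0^\infty x\Psi(x)\,dx\ne0$, let $\flat$ restrict a sum to square-free integers, and set
\begin{gather*}
N^\pm(Q)=\sumb_q\Psi\bfrac qQ|\cH_k^\pm(q)|,\\
\mathscr{OL}^\pm(Q)=\frac1{N^\pm(Q)}\sumb_q\Psi\bfrac qQ\sum_{f\in\cH_k^\pm(q)}\sum_{\gamma_f}\Phi\left(\frac{\gamma_f}{2\pi}\log Q\right).
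\end{gather*}

\begin{thm}\label{thm:main}
Assume GRH. If $\Phi$ is an even Schwartz function and the support of $\widehat\Phi$ is a compact subset of $(-3,3)$, then
\[
\mathscr{OL}^\pm(Q)=D^\pm(\Phi)+O\bfrac{\log\log Q}{\log Q}.
\]
\end{thm}

Letting $Q\to\infty$ gives \cite[Theorem 1.1]{CLM}, from which the non-vanishing proportions $69.8\%$ and $97.8\%$ are derived in \cite[\S10]{CLM}. As in that paper, GRH is needed for Dirichlet $L$-functions, for the $L$-functions of holomorphic and Maass newforms, and for the symmetric squares of the forms in $\cH_k(q)$.

The explicit formula reduces Theorem \ref{thm:main} to a statement about the linear functional
\[
\cL(g)=\sum_pb(p)\lambda_g(p),\qquad b(p)=\frac{\log p}{\sqrt p}\,\widehat\Phi\bfrac{\log p}{\log Q},
\]
in which $p$ runs over all primes. The reduction is made in Section \ref{sec:deduction}.

\begin{prop}\label{prop:main}
Under the hypotheses of Theorem \ref{thm:main}, there is an $\eta>0$ such that
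\begin{equation}\label{eq:S1}
\Sigma_1:=\sumb_q\Psi\bfrac qQ\sum_{f\in\cH_k(q)}\cL(f)\ll Q^{2-\eta}.
\end{equation}
Moreover,
\begin{equation}\label{eq:S2}
\begin{split}
\Sigma_2&:=\sumb_q\Psi\bfrac qQ\sum_{f\in\cH_k(q)}\varepsilon_f\cL(f)\\
&\phantom{:}=N^\pm(Q)\log Q\int_1^\infty\widehat\Phi(x)\,dx+O(Q^2\log\log Q).
\end{split}
\end{equation}
\end{prop}

\subsection{Comparison with the earlier proof}
No result of \cite{CLM} or \cite{BCL} is used below, but the overall plan is theirs. For $\Sigma_1$ we use the complementary level trick of \cite{BCL}, together with their idea of exploiting the integral over the continuous spectrum. For $\Sigma_2$ we expand Kloosterman sums in characters, as in \cite{ILS}, and use cancellation over both the primes and the levels, as in \cite{CLM}. There are three simplifications.

First, we remove the harmonic weights with the cusp form $\sum_m\cP_{m^2}/m$, where $\cP_n$ is a Poincar\'e series. At level one this is essentially Zagier's kernel for the symmetric square \cite{Za}. The formula of \cite[Proposition 2.11]{ILS}, used in \cite{CLM}, is closely related, but it imposes a coprimality condition on $m$. Without that condition, the form is close to a linear combination of newforms in which no translate $f(dz)$ with $d>1$ occurs (Lemma \ref{lem:trace}). The Fricke involution then sends the newforms of lower level to translates, which $\cL$ hardly sees. So $\Sigma_2$ needs no sieve for newforms, and neither sum carries a coprimality condition on $m$ or $p$.

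Second, the treatment of $\Sigma_1$ in \cite{CLM} truncates the square-free sieve, partitions the primes dyadically, separates variables by a double Fourier transform, and then quotes \cite[Propositions 6.2 and 6.3]{BCL}. Those propositions rest on a special basis of oldforms and on a separate analysis of principal and non-principal Eisenstein series. Lemmas \ref{lem:transform}, \ref{lem:eis} and \ref{lem:level} replace all of this. Any Hecke eigenbasis will do, the square-free sieve is not truncated, and the Eisenstein series are bounded together, one prime at a time. We do not recover the range $(-4,4)$ that \cite[Proposition 4.3]{CLM} gives for $\Sigma_1$ alone, which the theorem does not need.

Third, in $\Sigma_2$ one Mellin integral handles all moduli at once. The main term comes from $\int_0^\infty J_{k-1}=1$ and the density of the square-free integers, in place of a double contour integral with a triple pole.

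\section{Notation and Preliminary Results}

The letter $p$ is reserved for primes. The number $\epsilon>0$ is arbitrarily small and need not be the same at each occurrence. We take $Q$ large, and implied constants may depend on $k$, $\Phi$, $\Psi$ and $\epsilon$. Choose $0<\delta\le1$ so that $\widehat\Phi$ is supported in $(-3+\delta,3-\delta)$, and put
\begin{equation}\label{eq:PY}
P=Q^{3-\delta},\qquad Y=Q^{\delta/9},\qquad\text{so that}\quad Y^4\sqrt{PQ}=Q^2Y^{-1/2}.
\end{equation}
We write $J=J_{k-1}$ for the Bessel function, $S(m,n;c)$ for the Kloosterman sum, $\phi$ for Euler's function, $\tau$ for the divisor function, and
\[
\nu(n)=n\prod_{p\mid n}\Big(1+\frac1p\Big),\qquad \theta(n)=\prod_{p\mid n}\Big(1-\frac1{p^2}\Big)=\frac{\phi(n)\nu(n)}{n^2}.
\]

\subsection{Orthogonality}
Give $S_k(N)$ the inner product
\[
\langle g_1,g_2\rangle=\frac{(4\pi)^{k-1}}{\Gamma(k-1)}\int_{\Gamma_0(N)\backslash\mathbb H}g_1(z)\overline{g_2(z)}\,y^{k-2}\,dx\,dy,
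\]
and let $\cP_{m,N}\in S_k(N)$ be the Poincar\'e series, normalized by $\langle g,\cP_{m,N}\rangle=\lambda_g(m)$. The Fricke involution is $(g|W_N)(z)=N^{-k/2}z^{-k}g(-1/(Nz))$. We need Petersson's formula at the cusps $\infty$ and $0$; see \cite[Chapter 3]{Iw}, and \cite[Proposition 2.6]{KY} for the Kloosterman sums attached to this pair of cusps.

\begin{lem}\label{lem:petersson}
The $n$th coefficient of $\cP_{m,N}$ is
\begin{equation}\label{eq:pet}
\lambda_{\cP_{m,N}}(n)=\mathbf 1_{m=n}+2\pi i^{-k}\sum_{c\ge1}\frac{S(m,n;cN)}{cN}J\bfrac{4\pi\sqrt{mn}}{cN}.
\end{equation}
If $N>1$, then
\begin{equation}\label{eq:pet0}
\lambda_{\cP_{m,N}|W_N}(n)=2\pi i^{-k}\sum_{(c,N)=1}\frac{S(m\overline N,n;c)}{c\sqrt N}J\bfrac{4\pi\sqrt{mn}}{c\sqrt N}.
\end{equation}
\end{lem}

Now let $N$ be square-free. If $N=LM$, $f\in\cH_k(M)$ and $d\mid L$, put $f_d(z)=d^{k/2}f(dz)$, so that $\lambda_{f_d}(n)=\sqrt d\,\lambda_f(n/d)$ for $d\mid n$ and $\lambda_{f_d}(n)=0$ otherwise. By Atkin--Lehner theory \cite{AL}, the forms $f_d$ are a basis of $S_k(N)$, and those arising from different $f$ are orthogonal. There are $O(N^{1+\epsilon})$ of them. From $i^kf|W_M=\varepsilon_ff$ we get
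\begin{equation}\label{eq:fricke}
i^kf_d|W_N=\varepsilon_ff_{L/d}.
\end{equation}
Define
\[
Z(s,f)=\sum_{m\ge1}\frac{\lambda_f(m^2)}{m^s}=\frac{L(s,\operatorname{sym}^2f)}{\zeta(2s)\prod_{p\mid M}(1-p^{-2s})},\qquad
\xi_f(d)=\frac{\lambda_f(d)\sqrt d}{\nu(d)}.
\]
The following formulas are Lemmas 2.4 and 2.5 and Corollary 2.14 of \cite{ILS}.

\begin{lem}\label{lem:gram}
For $d,d'\mid L$, the inner products at level $N$ satisfy
\[
\langle f_d,f_{d'}\rangle=\xi_f\bfrac{dd'}{(d,d')^2}\langle f,f\rangle,\qquad
\langle f,f\rangle=\frac{k-1}{12}\,\nu(N)\,\frac{\phi(M)}M\,Z(1,f).
\]
Also $|\cH_k^\pm(N)|=\frac{k-1}{24}\phi(N)+O(N^{5/6})$.
\end{lem}

Since $\mu^2(q)\phi(q)/q$ has a positive mean value and $\int x\Psi(x)\,dx\neq0$, it follows that
\begin{equation}\label{eq:NQ}
N^\pm(Q)=\frac{k-1}{24}\sumb_q\Psi\bfrac qQ\phi(q)+O(Q^{11/6}),\qquad |N^\pm(Q)|\asymp Q^2.
\end{equation}

We use these classical properties of $J$; see \cite{Wa}.

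\begin{lem}\label{lem:bessel}
For $x>0$, both $J(x)$ and $xJ'(x)/(1+x)$ are $O(\min(x^3,x^{-1/2}))$. We have $\int_0^\infty J(u)\,du=1$ and $\int_x^\infty J(u)\,du\ll x^{-1/2}$. For fixed $0<\sigma<3$,
\[
J(x)=\frac1{2\pi i}\int_{(\sigma)}\mathcal J(w)x^w\,dw,\qquad
\mathcal J(w)=\frac{\Gamma(\frac{k-1-w}2)}{2^{w+1}\Gamma(\frac{k+1+w}2)}\ll(1+|w|)^{-1-\sigma}.
\]
\end{lem}

For any character $\chi$ modulo $c$, let $G_\chi(n)=\sum_{a\bmod c}\chi(a)e(an/c)$.

\begin{lem}\label{lem:gauss}
We have $\sum_{\chi\bmod c}|G_\chi(n)|^2=\phi(c)^2$ and $|G_\chi(n)|^2\le c\,(n,c)$.
\end{lem}

\begin{proof}
The identity is orthogonality of characters. For the inequality, note that $\sum_{n\bmod c}|G_\chi(n)|^2=c\phi(c)$ and that $|G_\chi(n)|$ depends only on $(n,c)$. This gcd is shared by $\phi(c/(n,c))\ge\phi(c)/(n,c)$ residues.
\end{proof}

\subsection{The explicit formula and standard consequences of GRH}
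The next lemma is proved in \cite[\S4]{ILS}. The primes dividing $q$ are omitted there, but they contribute only $O(\log\log Q)$ to $\cL(f)$.

\begin{lem}\label{lem:explicit}
Assume GRH. For square-free $q\asymp Q$ and $f\in\cH_k(q)$,
\[
\sum_{\gamma_f}\Phi\left(\frac{\gamma_f}{2\pi}\log Q\right)=\widehat\Phi(0)+\frac{\Phi(0)}2-\frac{2\cL(f)}{\log Q}+O\bfrac{\log\log Q}{\log Q}.
\]
\end{lem}

In the following lemma $t_f$ is the spectral parameter of a Maass form, and $t_f=(\ell-1)/2$ for a holomorphic form of weight $\ell$. We put $\delta_\chi=1$ if $\chi$ is trivial and $\delta_\chi=0$ otherwise.

\begin{lem}\label{lem:grh}
Assume GRH. Let $x\ge1$, let $t$ be real, and let $\chi$ be a character modulo $c$.
\begin{enumerate}
\item[(i)] If $f$ is a holomorphic or Maass newform of level dividing $r$, then
\[
\sum_{p\le x,\ p\nmid r}\frac{\lambda_f(p)\log p}{\sqrt p}\ll\big(xr(1+|t_f|)\big)^\epsilon.
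\]
\item[(ii)] We have
\[
\sum_{p\le x}\frac{\chi(p)\log p}{p^{1/2-it}}=\delta_\chi\int_0^xu^{-1/2+it}\,du+O\big((xc(1+|t|))^\epsilon\big).
\]
\item[(iii)] In the half-plane $\tRe s\ge\frac12+\epsilon$ we have $1/L(s,\chi)\ll(c|s|)^\epsilon$, and $L(s,\chi)\ll(c|s|)^\epsilon$ if $\chi$ is non-trivial. In the same half-plane $Z(s,f)^{\pm1}\ll(M|s|)^\epsilon$ for $f\in\cH_k(M)$ with $M$ square-free.
\end{enumerate}
\end{lem}

These are the usual prime number theorem and Lindel\"of bounds under GRH; see \cite[\S5.7]{IK}. Part (i) does not require the Ramanujan conjecture. The explicit formula truncated at height $x^3$ needs only a polynomial bound on the coefficients. Cubes and higher powers of primes are then removed by the exponent $7/64$ of Kim and Sarnak \cite{KiS}, and squares by the bound $\sum_{n\le x}|\lambda_f(n)|^2\ll x(xr(1+|t_f|))^\epsilon$ of \cite[Proposition 19.6]{DFI}.

\section{Kuznetsov's formula}

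Let $\mathcal B(r)$ be the union of orthonormal bases for the Maass cusp forms of level $r$ and for the spaces $S_\ell(r)$ with $\ell\ge2$ even. In this section we use the unscaled Petersson inner product. We choose bases of eigenforms of the Hecke operators $T_p$ with $p\nmid r$. Put
\begin{equation}\label{eq:Bt}
B_t(x)=\frac{2\pi i\,(J_{2it}(x)-J_{-2it}(x))}{\sinh\pi t}=8\int_0^\infty\cos(x\cosh u)\cos(2tu)\,du,
\end{equation}
where the integral formula holds for $|\tIm t|<\frac12$ by \cite[\S6.21]{Wa}.

\subsubsection*{Cusp forms}
For a Maass form $f=\sum_{n\ne0}a_f(n)W_{0,it_f}(4\pi|n|\tIm z)e(n\tRe z)$, set
\[
\rho_f(n)=a_f(n)\sqrt{n/\cosh\pi t_f},\qquad B_f=B_{t_f}.
\]
Here $|\tIm t_f|\le7/64$ by \cite{KiS}. For $f=\sum_{n\ge1}a_f(n)(4\pi n)^{\ell/2}e(nz)\in S_\ell(r)$, set
\[
\rho_f(n)=a_f(n)\sqrt{(\ell-1)!\,n},\qquad B_f=4i^\ell J_{\ell-1}.
\]
In both cases $\rho_f(p)=\lambda(p)\rho_f(1)$ for $p\nmid r$, where the $\lambda(p)$ are the eigenvalues of a newform of level dividing $r$ with the same $t_f$.

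\subsubsection*{Eisenstein series}
For $v\mid r$ write $v^*=(v,r/v)$. The cusp $\fc$ of $\Gamma_0(r)$ represented by a reduced fraction $a/c$ is determined by $v=(c,r)$ and the class of $ac/v$ in $(\mathbb Z/v^*\mathbb Z)^\times$. Each such pair gives exactly one cusp, of width $r/(vv^*)$; see \cite[Propositions 3.1 and 3.3]{KY}. The $n$th Fourier coefficient of $E_\fc(z,s)$ is $\pi^s\Gamma(s)^{-1}n^{s-1}\varphi_\fc(n,s)$, where for $\tRe s>1$
\begin{equation}\label{eq:eiscoef}
\varphi_\fc(n,s)=\bfrac{vv^*}r^s\sum_{\substack{a/c\,\in\,\mathbb Q/\mathbb Z\\ a/c\,\sim\,\fc}}\frac{e(-na/c)}{c^{2s}}
\end{equation}
(see \cite[\S3.1]{KY}). Set $\rho_\fc(n,t)=n^{it}\varphi_\fc(n,\frac12+it)$.

\subsubsection*{The trace formula}
The next lemma consists of \cite[Theorem 1]{DI}, normalized as in \cite[Lemma 10]{BM}, and \cite[Theorem 2]{DI} for a sequence with a single term.

\begin{lem}\label{lem:kuz}
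For $h\in C_c^\infty(0,\infty)$, let $\check h(f)=\int_0^\infty B_f(x)h(x)\frac{dx}x$ and $\check h(t)=\int_0^\infty B_t(x)h(x)\frac{dx}x$. For $m,n\ge1$,
\[
\sum_{c\equiv0\bmod r}\frac{S(m,n;c)}c\,h\bfrac{4\pi\sqrt{mn}}c=\Cusp_r(m,n;h)+\Ctn_r(m,n;h),
\]
where
\begin{align*}
\Cusp_r(m,n;h)&=\sum_{f\in\mathcal B(r)}\overline{\rho_f(m)}\rho_f(n)\check h(f),\\
\Ctn_r(m,n;h)&=\frac1{4\pi}\int_{-\infty}^\infty\sum_\fc\overline{\rho_\fc(m,t)}\rho_\fc(n,t)\check h(t)\,dt.
\end{align*}
Moreover, for $T\ge1$ and uniformly in $r$,
\begin{equation}\label{eq:mass}
\sum_{f\in\mathcal B(r),\ |t_f|\le T}|\rho_f(n)|^2\ll T^2n^{1+\epsilon}.
\end{equation}
\end{lem}

For $y>0$ we shall use the test function and majorant
\[
h_y(x)=J(x)V(y/x),\qquad \omega(y)=\min(y^2,y^{1/2}),\qquad\text{where } V(x)=x\Psi(x).
\]

\begin{lem}\label{lem:transform}
For $|\tIm t|\le\frac14-\epsilon$ we have
\[
|\check h_y(t)|+|y\,\partial_y\check h_y(t)|\ll\frac{\omega(y)}{1+y}\left(1+\frac{|t|^2}{1+y}\right)^{-2}.
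\]
The same bound holds for $\check h_y(f)$, with $t=t_f$, for every $f\in\mathcal B(r)$.
\end{lem}

\begin{proof}
Let $B$ be the kernel in question. We claim that $B(x)\ll1+x^{-1/2}$. For holomorphic forms this is clear, since $|J_{\ell-1}|\le1$. In \eqref{eq:Bt}, on the interval $j\le u\le j+1$, the phases $x\cosh u\pm2u\tRe t$ have second derivative at least $xe^j/2$. The amplitudes $e^{\pm2u\tIm t}$ are monotone and $O(e^{(1/2-2\epsilon)j})$. The second derivative test bounds this part of the integral by $O(x^{-1/2}e^{-2\epsilon j})$, and summing over $j\ge0$ proves the claim.

Let $\vartheta=x\,d/dx$ and $\mathcal D=\vartheta^2+x^2$. This operator is symmetric for $dx/x$, and Bessel's equation gives $\mathcal DB=\pm4t^2B$. It also gives
\[
\mathcal DJ=(k-1)^2J,\qquad \vartheta^2J=((k-1)^2-x^2)J,\qquad\mathcal D\vartheta J=(k-1)^2\vartheta J-2x^2J.
\]
Apply the rule $\mathcal D(g_1g_2)=(\mathcal Dg_1)g_2+2(\vartheta g_1)(\vartheta g_2)+g_1\vartheta^2g_2$ twice. As $h_y$ is supported on $x\asymp y$, Lemma \ref{lem:bessel} shows that
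\[
h_y\ll\min(y^3,y^{-1/2}),\qquad
\mathcal D^2h_y\ll(1+x^2)|J|+|\vartheta J|\ll(1+y)^2\min(y^3,y^{-1/2}).
\]
Estimating $\int Bh_y\frac{dx}x=(2t)^{-4}\int B\,\mathcal D^2h_y\frac{dx}x$ trivially in both forms gives the bound for $\check h_y$. The operator $y\partial_y$ merely replaces $V(x)$ by $xV'(x)$.
\end{proof}

\begin{lem}\label{lem:eis}
Assume GRH. For all $m,r\ge1$, all $y>0$ and every prime $p$,
\[
\Ctn_r(m^2,p;h_y)\ll m^2\,\omega(y)\,\frac{\sqrt{(p,r)}}{p^{1/4}\sqrt r}\,(pr)^\epsilon .
\]
\end{lem}

\begin{proof}
We begin with the classical computation for Eisenstein series attached to two characters (compare \cite{KY,Yo}). Fix $v\mid r$. A character $\chi$ modulo $v^*$ induces characters $\chi_1$ modulo $v$ and $\chi_2$ modulo $r/v$. Write $c=v\gamma$ in \eqref{eq:eiscoef} and detect the class of $a\gamma$ modulo $v^*$ by characters. This produces the series
\[
D_\chi(n,s)=v^{-2s}\sum_{\gamma\ge1}\frac{\chi_2(\gamma)}{\gamma^{2s}}\sum_{\substack{a\bmod v\gamma\\(a,\gamma)=1}}\chi_1(a)\,e\bfrac{-na}{v\gamma}.
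\]
Multiplication by $L(2s,\chi_1\chi_2)$ removes the condition $(a,\gamma)=1$. The sum over $a$ is then $\gamma G_{\chi_1}(-n/\gamma)$ if $\gamma\mid n$, and zero otherwise. Hence
\begin{gather*}
n^{it}D_\chi(n,\tfrac12+it)=\frac{v^{-1-2it}E_\chi(n,t)}{L(1+2it,\chi_1\chi_2)},\\
E_\chi(n,t)=\sum_{n_1n_2=n}G_{\chi_1}(-n_1)\chi_2(n_2)\bfrac{n_1}{n_2}^{it}.
\end{gather*}
For real $t$, Parseval's identity on $(\mathbb Z/v^*\mathbb Z)^\times$ now gives
\[
\sum_\fc\overline{\rho_\fc(m^2,t)}\rho_\fc(p,t)=\sum_{v\mid r}\frac{v^*}{rv\phi(v^*)}\sum_{\chi\bmod v^*}\frac{\overline{E_\chi(m^2,\bar t)}\,E_\chi(p,t)}{L(1+2it,\chi_1\chi_2)L(1-2it,\overline{\chi_1\chi_2})}.
\]
The right side is holomorphic for $|\tIm t|<\frac14$. For $|\tIm t|\le\frac14-\epsilon$, the reciprocal $L$-functions are $O((r(1+|t|))^\epsilon)$ by Lemma \ref{lem:grh}(iii), and $E_\chi(m^2,\bar t)\ll m^2\sqrt v$ by Lemma \ref{lem:gauss}.

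The factor $E_\chi(p,t)$ is a combination of $p^{it}$ and $p^{-it}$ with coefficients at most $\sqrt{v(p,r)}$ in size. In the integral defining $\Ctn_r$, move the term with $p^{\pm it}$ to the line $\tIm t=\pm(\frac14-\epsilon)$. On these lines $\int(1+|t|)^\epsilon|\check h_y(t)|\,|dt|\ll\omega(y)$ by Lemma \ref{lem:transform}. Therefore
\[
\Ctn_r(m^2,p;h_y)\ll m^2\omega(y)\sqrt{(p,r)}\,p^{-1/4}(pr)^\epsilon\sum_{v\mid r}\frac{v^*}r,
\]
and the lemma follows from $v^*\le\sqrt r$.
\end{proof}

\section{Initial Setup for the Proof of Proposition \ref{prop:main}}

We assume GRH from now on. For square-free $N\ll Q$, define
\[
F_N=\frac{k-1}{12}\,\nu(N)\sum_{m\le Y}\frac{\cP_{m^2,N}}m\in S_k(N).
\]

\begin{lem}\label{lem:trace}
There are numbers $c_{f,d}\ll Q^\epsilon Y^{-1/2}$ such that
\[
F_N=\sum_{LM=N}\ \sum_{f\in\cH_k(M)}\Bigg(\frac M{\phi(M)}f+\sum_{d\mid L}c_{f,d}f_d\Bigg).
\]
\end{lem}

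\begin{proof}
Fix $LM=N$, $f\in\cH_k(M)$ and $d\mid L$. For $p\nmid M$ the Hecke relations give
\[
\lambda_f(p)\sum_{j\ge0}\lambda_f(p^{2j})X^j=(1+X)\sum_{j\ge0}\lambda_f(p^{2j+1})X^j.
\]
Since $d\mid m^2$ if and only if $d\mid m$, comparing Euler factors yields
\[
\sum_{m\ge1}\frac{\lambda_{f_d}(m^2)}{m^s}=Z(s,f)\prod_{p\mid d}\frac{\lambda_f(p)\sqrt p}{1+p^s}.
\]
At $s=1$ the product equals $\xi_f(d)$. For $\tRe s\ge\frac12+\epsilon$ the right side is $O((Q|s|)^\epsilon)$, by Lemma \ref{lem:grh}(iii) and Deligne's bound. Perron's formula therefore gives
\[
\sum_{m\le Y}\frac{\lambda_{f_d}(m^2)}m=Z(1,f)\xi_f(d)+O(Q^\epsilon Y^{-1/2}).
\]
By the definition of $\cP_{m^2,N}$, Lemma \ref{lem:gram} and $Z(1,f)\gg Q^{-\epsilon}$, this says that
\[
\Big\langle f_d,\ F_N-\frac M{\phi(M)}f\Big\rangle\ll\langle f,f\rangle\,Q^\epsilon Y^{-1/2}.
\]
The matrix $(\langle f_d,f_{d'}\rangle/\langle f,f\rangle)_{d,d'\mid L}$ is the tensor product over $p\mid L$ of the matrices $\left(\begin{smallmatrix}1&\xi_f(p)\\ \xi_f(p)&1\end{smallmatrix}\right)$, and $|\xi_f(p)|\le2\sqrt2/3<1$. Its inverse thus has entries $O(L^\epsilon)$. Solving for the coefficients $c_{f,d}$ proves the lemma.
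\end{proof}

\begin{lem}\label{lem:twocusps}
For square-free $q\asymp Q$ we have
\begin{align}
\sum_{f\in\cH_k(q)}\cL(f)&=\frac{\phi(q)}q\sum_{\substack{LN=q\\L\le Y}}\mu(L)\cL(F_N)+O(Q^{1+\epsilon}Y^{-1/2}),\label{eq:atinf}\\
\sum_{f\in\cH_k(q)}\varepsilon_f\cL(f)&=\frac{\phi(q)}q\,i^k\cL(F_q|W_q)+O(Q^{1+\epsilon}Y^{-1/2}).\label{eq:atzero}
\end{align}
\end{lem}

\begin{proof}
By Lemma \ref{lem:grh}(i) and partial summation, $\cL(f)\ll Q^\epsilon$ for every newform $f$ of level dividing $q$. For $d>1$, the number $\cL(f_d)$ equals $b(d)\sqrt d$ if $d$ is prime and $0$ otherwise. In particular it is $O(\log Q)$ and does not depend on $f$. Lemma \ref{lem:trace} now gives, for $N\mid q$,
\[
\cL(F_N)=\sum_{M\mid N}\frac M{\phi(M)}\sum_{f\in\cH_k(M)}\cL(f)+O(NQ^\epsilon Y^{-1/2}).
\]
M\"obius inversion yields \eqref{eq:atinf} without the condition $L\le Y$. The terms with $L>Y$ may be dropped because $\cL(F_N)\ll NQ^\epsilon$.

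In the same way, Lemma \ref{lem:trace} and \eqref{eq:fricke} give
\[
i^k\cL(F_q|W_q)=\sum_{LM=q}\frac M{\phi(M)}\sum_{f\in\cH_k(M)}\varepsilon_f\cL(f_L)+O(Q^{1+\epsilon}Y^{-1/2}).
\]
For $L>1$ the factor $\cL(f_L)$ comes out of the inner sum, and $\sum_f\varepsilon_f\ll M^{5/6}$ by Lemma \ref{lem:gram}. These terms total $O(Q^{5/6+\epsilon})$, which proves \eqref{eq:atzero}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} from Proposition \ref{prop:main}}\label{sec:deduction}
Average Lemma \ref{lem:explicit} over the family, and detect the sign in the prime sum by $(1\pm\varepsilon_f)/2$. By \eqref{eq:NQ},
\[
\mathscr{OL}^\pm(Q)=\widehat\Phi(0)+\frac{\Phi(0)}2-\frac{\Sigma_1\pm\Sigma_2}{N^\pm(Q)\log Q}+O\bfrac{\log\log Q}{\log Q}.
\]
Now insert \eqref{eq:S1} and \eqref{eq:S2}. Since $\widehat\Phi$ is even, the main term is $D^\pm(\Phi)$. \qed

\section{Proof of Proposition \ref{prop:main} -- Bounding $\Sigma_1$}

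The bound \eqref{eq:S1} will follow from an estimate for levels in a progression.

\begin{lem}\label{lem:level}
For $m,L\le Y$ and $d\ll Q$,
\[
\mathfrak S(d,L,m):=\sum_{N\equiv0\bmod d}V\bfrac{LN}Q\cL(\cP_{m^2,N})\ll m^3L\,Q^\epsilon\sqrt{\frac P{dQ}} .
\]
\end{lem}

\begin{proof}
Insert \eqref{eq:pet}, whose diagonal term vanishes because $m^2\ne p$. For fixed $c$ and $p$, the modulus $cN$ runs over the multiples of $r=cd$. Put
\[
y(u)=\frac{4\pi mL\sqrt u}{cQ},\qquad C=\frac{4\pi mL\sqrt P}Q .
\]
If $x=4\pi m\sqrt p/(cN)$, then $J(x)V(LN/Q)=h_{y(p)}(x)$. So Lemma \ref{lem:kuz} gives
\begin{equation}\label{eq:dual}
\mathfrak S(d,L,m)=2\pi i^{-k}\sum_{c\ge1}\sum_pb(p)\Big(\Cusp_r(m^2,p;h_{y(p)})+\Ctn_r(m^2,p;h_{y(p)})\Big).
\end{equation}
Note that $\omega(y(u))\le\omega(C/c)$ for $u\le P$.

Fix $c$. For $f\in\mathcal B(r)$ and $u\le P$, apply Lemma \ref{lem:grh}(i) to the primes $p\nmid r$ and take absolute values at the others. This gives
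\[
\sum_{p\le u}\frac{\rho_f(p)\log p}{\sqrt p}\ll\big(Qc(1+|t_f|)\big)^\epsilon R_f,\qquad R_f=\sum_{n\mid r}\frac{|\rho_f(n)|}{\sqrt n}.
\]
By partial summation and Lemma \ref{lem:transform}, the sum $\sum_pb(p)\rho_f(p)\check h_{y(p)}(f)$ is
\[
\ll\big(Qc(1+|t_f|)\big)^\epsilon R_f\int_1^P\frac{\omega(y(u))}{1+y(u)}\left(1+\frac{|t_f|^2}{1+y(u)}\right)^{-2}\frac{du}u .
\]
Cauchy's inequality and \eqref{eq:mass} show that $\sum_{|t_f|\le T}|\rho_f(m^2)|R_f\ll T^2m(Qc)^\epsilon$. Multiplying the last display by $|\rho_f(m^2)|$ and summing over $f$ under the integral, we obtain
\[
\sum_pb(p)\Cusp_r(m^2,p;h_{y(p)})\ll m(Qc)^\epsilon\omega(C/c).
\]
For the continuous spectrum we sum Lemma \ref{lem:eis} trivially over $p\le P$:
\[
\sum_pb(p)\Ctn_r(m^2,p;h_{y(p)})\ll m^2(Qc)^\epsilon\omega(C/c)\frac{P^{1/4}}{\sqrt{cd}} .
\]
To sum over $c$ in \eqref{eq:dual}, use $\omega(y)\le y^{1+2\epsilon}$ in the first of these bounds and $\omega(y)\le y^{1/2+2\epsilon}$ in the second. The result is
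\[
\mathfrak S(d,L,m)\ll m^2Q^\epsilon\big(C+P^{1/4}\sqrt{C/d}\,\big).
\]
As $d\ll Q$, both terms in parentheses are $O(mL\sqrt{P/(dQ)})$.
\end{proof}

For square-free $L$, write $\mu^2(LN)\theta(N)=\sum_{d\mid N}\beta_L(d)$. The function $\beta_L$ is multiplicative. Its only nonzero values at prime powers are $\beta_L(p)=-1$ for $p\mid L$, and $\beta_L(p)=-p^{-2}$ and $\beta_L(p^2)=-\theta(p)$ for $p\nmid L$. Hence, for $L\le Y$,
\[
\sum_{d\ll Q}\frac{|\beta_L(d)|}{\sqrt d}\le\tau(L)\prod_{p\ll Q}\big(1+p^{-1}+p^{-5/2}\big)\ll Q^\epsilon .
\]
If $q=LN$ is square-free, then
\[
\Psi\bfrac qQ\frac{\phi(q)}q\nu(N)=Q\,\frac{\phi(L)}{L^2}\,\theta(N)\,V\bfrac{LN}Q.
\]
Summing \eqref{eq:atinf} over $q$ therefore gives
\[
\Sigma_1=\frac{k-1}{12}\,Q\sum_{L,m\le Y}\frac{\mu(L)\phi(L)}{L^2m}\sum_{d\ll Q}\beta_L(d)\,\mathfrak S(d,L,m)+O(Q^{2+\epsilon}Y^{-1/2}).
\]
By Lemma \ref{lem:level} the first term is $O(Q^\epsilon Y^4\sqrt{PQ})$. In view of \eqref{eq:PY}, we conclude that $\Sigma_1\ll Q^{2-\delta/18+\epsilon}$. This proves \eqref{eq:S1}.

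\section{Setup for computing $\Sigma_2$}

By \eqref{eq:atzero} and \eqref{eq:pet0}, up to an error $O(Q^{2+\epsilon}Y^{-1/2})$ the sum $\Sigma_2$ equals
\[
\frac{\pi(k-1)}6\sumb_q\Psi\bfrac qQ\theta(q)\sqrt q\sum_{m\le Y}\sum_{(c,q)=1}\sum_pb(p)\frac{S(m^2\overline q,p;c)}{mc}J\bfrac{4\pi m\sqrt p}{c\sqrt q}.
\]
The trivial bounds $|S(m^2\overline q,p;c)|\le c$ and $J(x)\ll x^2$ show that the terms with $p\mid c$ contribute $O(Y^2Q^{1/2})$. In the remaining terms $(pq,c)=1$, and orthogonality gives
\[
S(m^2\overline q,p;c)=\frac1{\phi(c)}\sum_{\chi\bmod c}G_{\overline\chi}(1)G_{\overline\chi}(m^2)\chi(p)\overline\chi(q).
\]
The right side vanishes when $(pq,c)>1$, so the coprimality conditions may now be omitted. Inserting the Mellin integral of Lemma \ref{lem:bessel}, we find that
\begin{equation}\label{eq:S2char}
\Sigma_2=\frac{\pi(k-1)}6\sum_{m\le Y}\sum_{c\ge1}\sum_{\chi\bmod c}\frac{G_{\overline\chi}(1)G_{\overline\chi}(m^2)}{mc\,\phi(c)}\,\mathscr S(m,\chi)+O(Q^{2+\epsilon}Y^{-1/2}),
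\end{equation}
where, for any $0<\sigma<3$,
\begin{gather*}
\mathscr S(m,\chi)=\frac1{2\pi i}\int_{(\sigma)}\mathcal J(w)\bfrac{4\pi m}c^w\mathscr A(w,\chi)\mathscr B(w,\chi)\,dw,\\
\mathscr A(w,\chi)=\sumb_q\Psi\bfrac qQ\theta(q)\overline\chi(q)q^{(1-w)/2},\qquad
\mathscr B(w,\chi)=\sum_pb(p)\chi(p)p^{w/2}.
\end{gather*}
On the line $\tRe w=\sigma$, Lemma \ref{lem:grh}(ii) and partial summation give
\begin{equation}\label{eq:B}
\mathscr B(w,\chi)=\delta_\chi\int_0^\infty\widehat\Phi\bfrac{\log u}{\log Q}u^{(w-1)/2}\,du+O\big(P^{\sigma/2}(Qc(1+|w|))^\epsilon\big).
\end{equation}

Let $\Sigma_{triv}$ and $\Sigma_{non}$ be the contributions to \eqref{eq:S2char} of the trivial and the non-trivial characters. By \eqref{eq:PY} and \eqref{eq:NQ}, the next two lemmas imply \eqref{eq:S2} and so complete the proof of Proposition \ref{prop:main}.

\begin{lem}\label{lem:triv}
We have
\[
\Sigma_{triv}=\frac{k-1}{24}\sumb_q\Psi\bfrac qQ\phi(q)\log Q\int_1^\infty\widehat\Phi(x)\,dx+O(Q^2\log\log Q).
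\]
\end{lem}

\begin{lem}\label{lem:non}
We have $\Sigma_{non}\ll Q^\epsilon Y\sqrt{PQ}$.
\end{lem}

\section{Proof of Lemma \ref{lem:triv} -- The trivial character}

The calculation is modeled on that of the off-diagonal main term in \cite{ILS}. For trivial $\chi$ we have $G_\chi(1)=\mu(c)$, so only square-free $c$ occur. Then $G_\chi(m^2)$ equals the Ramanujan sum
\[
r_c(m)=\sum_{d\mid(c,m)}d\,\mu(c/d),\qquad |r_c(m)|=\phi((c,m))\le m.
\]
Take $\sigma=2\epsilon$ and bound $\mathscr A(w,\chi)$ trivially by $O(Q^{3/2})$. The error term in \eqref{eq:B} then contributes $O(YQ^{3/2+\epsilon})$ to $\Sigma_{triv}$. In the main term we undo the Mellin integral and substitute $x=4\pi m\sqrt u/(c\sqrt q)$. This gives
\begin{equation}\label{eq:trivM}
\Sigma_{triv}=\frac{k-1}{12}\sumb_q\Psi\bfrac qQq\,\theta(q)\mathcal M(q)+O(YQ^{3/2+\epsilon}),
\end{equation}
where
\begin{gather*}
\mathcal M(q)=\sum_{m\le Y}\frac1{m^2}\sum_{(c,q)=1}\frac{\mu(c)r_c(m)}{\phi(c)}\,I\bfrac{c\sqrt q}{4\pi m},\\
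I(z)=\int_0^\infty J(x)\,\widehat\Phi\bfrac{2\log(zx)}{\log Q}dx .
\end{gather*}

The support of $\widehat\Phi$ shows that $I(z)\ll\sqrt P/z$, so the terms with $c>Q^2$ contribute $O(Y/Q)$ to $\mathcal M(q)$. For the other terms, Lemma \ref{lem:bessel} gives
\[
\int_x^\infty J(u)\,du=\mathbf 1_{x<1}+O\big(\min(x,x^{-1/2})\big).
\]
One integration by parts now shows that $I(z)=\widehat\Phi(2\log z/\log Q)+O(1/\log Q)$, uniformly in $z>0$. Hence
\[
I\bfrac{c\sqrt q}{4\pi m}=\widehat\Phi\left(1+\frac{2\log c}{\log Q}\right)+O\bfrac{\log2m}{\log Q}.
\]
Since $\sum_{c\le Q^2}\phi((c,m))/\phi(c)\ll\tau(m)\log Q$, this error contributes $O(1)$ to $\mathcal M(q)$. For the same reason, extending the sum to all $m\ge1$ costs $O(1)$. For square-free $c$,
\[
\sum_{m\ge1}\frac{r_c(m)}{m^2}=\zeta(2)\sum_{d\mid c}\frac{\mu(c/d)}d=\zeta(2)\frac{\mu(c)\phi(c)}c .
\]
The remaining weight vanishes for $c>Q^2$, so we have shown that
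\[
\mathcal M(q)=\zeta(2)\sum_{(c,q)=1}\frac{\mu^2(c)}c\,\widehat\Phi\left(1+\frac{2\log c}{\log Q}\right)+O(1).
\]

By M\"obius inversion, the number of square-free $c\le x$ coprime to $q$ is
\[
\frac{\phi(q)}{\zeta(2)q\,\theta(q)}\,x+O\big(\min(x,\tau(q)\sqrt x)\big),
\]
and $\int_1^\infty\min(x,\tau(q)\sqrt x)\,x^{-2}dx\ll\log(2\tau(q))$. Partial summation therefore yields
\[
\mathcal M(q)=\frac{\phi(q)}{q\,\theta(q)}\,\frac{\log Q}2\int_1^\infty\widehat\Phi(x)\,dx+O\big(\log(2\tau(q))\big).
\]
Over square-free $q\ll Q$, the sum of $\log(2\tau(q))$ is $O(Q\log\log Q)$. Substituting in \eqref{eq:trivM} proves the lemma. \qed

\section{Proof of Lemma \ref{lem:non} -- The non-trivial characters}

Let $\chi$ be a non-trivial character modulo $c$. We have
\[
\sumb_q\frac{\theta(q)\overline\chi(q)}{q^s}=L(s,\overline\chi)\prod_p\left(1-\frac{\overline\chi(p)}{p^{s+2}}-\frac{\theta(p)\overline\chi(p)^2}{p^{2s}}\right),
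\]
and the product is bounded for $\tRe s\ge\frac12+\epsilon$. Mellin inversion of $\Psi$ and Lemma \ref{lem:grh}(iii) thus give
\[
\mathscr A(w,\chi)\ll Q^{1-\sigma/2}\big(Qc(1+|w|)\big)^\epsilon\qquad(\tRe w=\sigma).
\]
Combine this with \eqref{eq:B} on the line $\sigma=1+3\epsilon$. The integral over $w$ converges by Lemma \ref{lem:bessel}, and
\[
\mathscr S(m,\chi)\ll\frac m{c^{1+\epsilon}}\,Q^{O(\epsilon)}\sqrt{PQ}.
\]
By Cauchy's inequality and Lemma \ref{lem:gauss}, $\sum_\chi|G_{\overline\chi}(1)G_{\overline\chi}(m^2)|\le c\,\phi(c)$. The sum over $c$ in \eqref{eq:S2char} therefore converges, and the sum over $m\le Y$ gives $\Sigma_{non}\ll Q^\epsilon Y\sqrt{PQ}$. \qed

\end{document}
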